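# Constant-factor approximations for weighted wireless capacity and for admission control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time constant-factor approximation for the maximum weight set of SINR-feasible links in fading metrics, for example the plane with path-loss exponent α > 2. Powers, thresholds, noise terms and weights are arbitrary, and the result extends to power and rate control. The best previous ratios were logarithmic for uniform power, O(log\* Δ) for power control and O(log log Δ) for rate control. We also give a constant-factor approximation for admission control with uniform power in every metric space, for any number of primary links. This improves the O(|𝒫|) ratio of Halldórsson and Mitra.

## 1. Introduction

### The problems

Fix a metric $d$ and a constant $\alpha>0$. There are $n$ links. Link $v$ has a sender $s_v$, a receiver $r_v$, length $\ell_v=d(s_v,r_v)>0$, power $P_v>0$, threshold $\beta_v\ge1$, noise $N_v\ge0$ and weight $w_v>0$. Write $d_{uv}=d(s_u,r_v)$. A set $S$ is *feasible* if each $v\in S$ has SINR at least $\beta_v$, that is,
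$$\sum_{u\in S\setminus v}\frac{P_u}{d_{uv}^\alpha}\le t_v:=\frac{P_v}{\beta_v\ell_v^\alpha}-N_v. \tag{1}$$
We call $t_v$ the *tolerance* of $v$.

*Weighted capacity* asks for a feasible set of maximum weight. In *admission control* we are also given a feasible set $\mathcal P$ of primary links. We seek a largest set $S$ of the other, secondary, links such that $\mathcal P\cup S$ is feasible.

The metric is *doubling of dimension $m$*, with constant $c_0\ge1$, if for all $R\ge r>0$ a ball of radius $R$ contains at most $c_0(R/r)^m$ points at pairwise distance at least $r$. It is *fading* if also $\alpha>m$. We treat $\alpha,m,c_0$ as constants.

Running times count arithmetic operations, including $\alpha$-th powers. "Polynomial" means polynomial in the number of links and in $\log U$, where all positive distances, powers, tolerances and weights lie in $[1/U,U]$.

### Previous results

Let $\Delta$ be the ratio of the longest to the shortest link length. *Unweighted* capacity has constant-factor approximations in every metric for monotone sublinear powers [1, 2, 4] and with power control [3, 4]. For the two problems above, the best bounds known to me are as follows.

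| Problem | Ratio | Metric | Source |
|---|---|---|---|
| Weighted, linear power | $O(1)$ | any | [1] |
| Weighted, uniform or other monotone sublinear power | $O(\min\{\log n,\log\Delta\})$ | any | [1] |
| Weighted, $P_v\propto\ell_v^{\tau\alpha}$ with $m/\alpha<\tau<1$ | $O(\log\log\Delta)$ | fading | [6] |
| Weighted, power control, common threshold | $O(\log^*\Delta)$ | fading | [5, 7] |
| Weighted, power control, individual thresholds or rate control | $O(\log\log\Delta)$, with $\Delta$ including rate diversity | fading | [7] |
| The same | $O(\log n)$ | any | [4] |
| Admission control, uniform power | $O(\lvert\mathcal P\rvert)$ | any | [1] |

The bounds of Halldórsson and Tonoyan [5–7] assume that noise is not the limiting factor. They also prove that their $\log^*\Delta$ and $\log\log\Delta$ bounds cannot be improved by conflict-graph formulations.

For admission control, Halldórsson and Mitra [1] obtain a constant ratio when the optimum exceeds a large constant times $|\mathcal P|\sqrt{\log|\mathcal P|}$. Brown et al. [8] obtain a constant ratio for a variant in which the primary links share a transmitter and count towards the objective, and they study extensions of it. I know of no earlier constant ratio for the unrestricted problem of [1].

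### New results

**Theorem 1.** In fading metrics, weighted capacity with arbitrary powers, thresholds and noise terms has a randomized polynomial-time algorithm that always returns a feasible set and has expected weight $\Omega(\mathrm{OPT})$. In doubling metrics with any $\alpha>0$, the same holds with an extra factor $2^{(\log n)^{O(1)}}$ in the running time.

**Corollary 2.** The same guarantees hold if the algorithm chooses, for each selected link, a power from a given interval $[P_v^{\min},P_v^{\max}]\subset(0,\infty)$ and a (threshold, weight) pair from a given list.

Unrestricted power control is included when the data, including the numbers $d_{uv}^\alpha$, are rational. The powers that make a given set feasible are the positive solutions of a linear system, so they can be taken to have polynomial bit length.

**Theorem 3.** In every metric space, admission control with secondary powers within a factor 2 of each other has a randomized polynomial-time algorithm that always returns a valid solution and has expected size $\Omega(\mathrm{OPT})$. The constant depends only on $\alpha$. The number and powers of the primary links are arbitrary, as are all thresholds and noise terms.

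Thus all the non-constant weighted bounds in the table become constant in fading metrics. The admission control bound becomes constant in all metrics, with no condition on the optimum.

### Method

For Theorem 1 we maximize weight minus a pairwise interference penalty, by dynamic programming over a random hierarchy of partitions. The program can afford only a coarse description of each cell. It therefore overestimates, by a factor polylog $n$, the penalty of close pairs that the hierarchy separates.

The main new ingredient is Lemma 8. After passing to a constant fraction of the optimum, the relevant pairs that are very near or very far apart carry only a $1/\mathrm{polylog}\,n$ fraction of the weight in penalty. The other pairs occupy $O(\log\log n)$ scales per link, and the random partition usually protects a link at all those scales.

The general plan follows Arora [9] and Talwar [10]. The partitions use ball carving [11] and a volume-growth count in the style of [12], and the tables are trimmed as in knapsack approximation schemes. Theorem 3 uses a linear program of the kind introduced in [1], with a new rounding rule. Its proof, in Section 7, is independent of the rest.

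## 2. A quadratic objective

A link with $t_v<0$ is useless, and a link with $t_v=0$ can only transmit alone. We delete both kinds and, at the end, compare our solution with the best feasible singleton. Define
$$\lambda_v=\frac{w_v}{t_v},\qquad \rho_v=\Big(\frac{P_v}{t_v}\Big)^{1/\alpha},\qquad \pi(u,v)=\frac{P_u\lambda_v}{d_{uv}^\alpha}\quad(u\ne v).$$
Since $\beta_v\ge1$,
$$\ell_v\le\rho_v,\qquad P_v\lambda_v=w_v\rho_v^\alpha. \tag{2}$$
We call $\pi(u,v)$ the *penalty* of the ordered pair $(u,v)$. Let $\Pi(S)$ be the total penalty of the ordered pairs in $S$. Condition (1) reads $\sum_{u\in S\setminus v}\pi(u,v)\le w_v$, so feasible sets satisfy $\Pi(S)\le w(S)$.

**Lemma 4.**

(a) Given a set $T$, one can find a subset of weight at least $w(T)-\Pi(T)$ in which (1) holds strictly.

(b) Suppose $\Pi(T)\le\kappa w(T)$ and $0<\theta\le1\le\kappa$. Then some $S\subseteq T$ has $w(S)\ge\theta w(T)/(8\kappa)$ and
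$$\sum_{u\in S\setminus v}\pi(u,v)\le\theta w_v,\qquad \sum_{u\in S\setminus v}\pi(v,u)\le\theta w_v\qquad\text{for all }v\in S. \tag{3}$$

*Proof.* (a) Delete every $v$ with $\sum_{u\in T\setminus v}\pi(u,v)\ge w_v$. The deleted weight is at most $\Pi(T)$.

(b) Form $Z$ by sampling each link independently with probability $p=\theta/(4\kappa)$. Delete the links that violate (3) in $Z$. They weigh at most $2\Pi(Z)/\theta$. The expected remaining weight is at least $(p-2p^2\kappa/\theta)w(T)=pw(T)/2$. ∎

## 3. Random partitions

Let $X$ be the set of link endpoints, and let $B(x,r)$ denote a closed ball in $X$. Let $i_0$ be the largest integer with $2^{i_0}$ less than the minimum distance in $X$. Let $i_1$ be the smallest integer with $2^{i_1}\ge\operatorname{diam}X$.

Call a level $i\in\mathbb Z$ *active* for $x$ if $|B(x,2^i)|\ge2|B(x,2^{i-4})|$. The ratios $|B(x,2^i)|/|B(x,2^{i-4})|$ are at least 1, and their product over all $i$ is $|X|^4$. So each point has at most
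$$h:=4\log_2(2n)$$
active levels. A partition *cuts* a set if the set meets more than one part. Put $c_1=8c_04^m$ and $b=\lceil c_010^m\rceil$.

**Lemma 5.** One can sample in polynomial time partitions $Q_i$ of $X$, with $Q_i$ consisting of singletons for $i\le i_0$ and $Q_i=\{X\}$ for $i\ge i_1$, such that:

(a) The parts of $Q_i$ have diameter at most $2^i$. A set of diameter at most $2^{i+1}$ meets at most $b$ of them.

(b) For $y\le2^{i-4}$, $Q_i$ cuts $B(x,y)$ with probability at most $c_1y/2^i$.

(c) If $i$ is not active for $x$, then $Q_i$ never cuts $B(x,2^{i-4})$.

*Proof.* For $i\le i_0$ and $i\ge i_1$ this is immediate from the doubling condition. Otherwise let $D=2^i$. Scan the points in non-increasing order of $|B(x,D/16)|$. Make a point a centre if no earlier centre is within distance $D/4$. Draw $R$ uniformly from $[D/4,D/2]$, and assign each point to the first centre within distance $R$.

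(a) The diameter bound is clear. If a set has diameter at most $2D$, the centres of the parts meeting it lie in a ball of radius $5D/2$. They are more than $D/4$ apart, so there are at most $b$ of them.

(b) Consider the first centre $c$ for which $B(c,R)$ meets $B(x,y)$. If $B(x,y)$ is cut, then $|R-d(c,x)|\le y$, and in particular $c\in B(x,D)$. There are at most $c_04^m$ centres in $B(x,D)$. Each satisfies $|R-d(c,x)|\le y$ with probability at most $8y/D$.

(c) Let $c$ be the first centre within distance $9D/16$ of $x$. It is scanned no later than $x$, so $|B(c,D/16)|\ge|B(x,D/16)|$. Both balls lie in $B(x,D)$, which has fewer than $2|B(x,D/16)|$ points. Hence they intersect, $d(c,x)\le D/8$, and $B(x,D/16)\subseteq B(c,R)$. No earlier centre is within distance $R$ of a point of $B(x,D/16)$. ∎

The *level-$i$ cells* are the parts of the common refinement of all $Q_j$ with $j\ge i$. The cells of levels at most $i_1$ form a tree with root $X$, where we distinguish equal sets at different levels. Each cell has at most $b$ children.

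Put $\delta=1/(8c_1h)$. A link is *padded* if, for both its endpoints $x$ and all $i$, $Q_i$ does not cut $B(x,\delta2^i)$. By Lemma 5(b,c),
$$\Pr[v\text{ is not padded}]\le2hc_1\delta=1/4. \tag{4}$$

Fix an integer $k\ge1$, to be chosen later. Let $u\neq v$ be padded links with $s_u\ne r_v$. The *split level* of $(u,v)$ is the largest $i$ for which $s_u$ and $r_v$ lie in different level-$i$ cells. The partition $Q_i$ then separates these two points, so
$$\delta2^i<d_{uv}\le2^{i+1}. \tag{5}$$
Let $A\ni s_u$ and $A'\ni r_v$ be the cells of level $i-k$, and let $d(A,A')$ be the least distance between them. Define the *coarse* distance and penalty by
$$\tilde d_{uv}=\max\{d(A,A'),\delta2^i\},\qquad\tilde\pi(u,v)=P_u\lambda_v/\tilde d_{uv}^{\,\alpha}.$$
By (5),
$$\pi(u,v)\le\tilde\pi(u,v)\le(2/\delta)^\alpha\pi(u,v). \tag{6}$$
Write $\tilde\Pi(S)$ for the total coarse penalty of $S$.

A link is *internal* to a cell if both its endpoints lie in the cell. It *crosses* the cell if exactly one does. A set of padded links is *regular* if every cell is crossed by at most one of its links. Since singletons are cells, no two links of a regular set share an endpoint.

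## 4. The dynamic program

**Proposition 6.** Given the partitions, one can compute a set $T$ such that
$$w(T)-\Pi(T)\ge w(S)-5\tilde\Pi(S)\qquad\text{for every regular }S.$$
The running time is a polynomial times $\exp\big(O(b^k(k+\log h))\big)$.

*Proof.* Put
$$\varepsilon=\frac1{2(i_1-i_0)},\qquad \zeta=\frac{(\delta/2)^\alpha}{12k\,b^{2k}}.$$
Then $(1+\varepsilon)^{i_1-i_0}\le2$ and $k\zeta\le1$.

**Partial solutions.** A *partial solution* for a cell $C$ is a set $T$ of padded links, each with an endpoint in $C$, such that $C$ and each descendant of $C$ is crossed by at most one link of $T$. Its *value* is
$$\sum_{v\in T:\ s_v\in C}w_v\ -\sum_{u\ne v\in T:\ s_u,r_v\in C}\pi(u,v).$$
For any set $T$ and any $A\subseteq C$, let $P_T^C(A)$ be the sum of $P_u$ over the $u\in T$ that are internal to $C$ and have $s_u\in A$. Let $\lambda_T^C(A)$ be the sum of $\lambda_v$ over the $v\in T$ that are internal to $C$ and have $r_v\in A$. Below, $\mu$ stands for either $P$ or $\lambda$.

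The *signature* of a partial solution $T$ records the link crossing $C$, if any. For each $\mu$, it also records either that $\mu_T^C(C)=0$, or the following integers:

- $\lceil\log_{1+\varepsilon}\mu_T^C(C)\rceil$;
- $\lfloor\mu_T^C(A)/(\zeta\mu_T^C(C))\rfloor$ for every descendant $A$ between 1 and $k$ levels below $C$.

If $T$ and $T'$ have the same signature, then for these $A$,
$$\mu_T^C(C)\le(1+\varepsilon)\mu_{T'}^C(C),\qquad \mu_T^C(A)\le(1+\varepsilon)\big(\mu_{T'}^C(A)+\zeta\mu_{T'}^C(C)\big). \tag{7}$$
The number of signatures is at most a polynomial times $(1+1/\zeta)^{2b^{k+1}}$.

**Algorithm.** We build a table of partial solutions for each cell, from level $i_0$ upwards. At level $i_0$ we store all partial solutions; each has at most one link.

At a higher cell $C$, try every way of choosing one table entry $T_D$ for each child $D$. The union is a *candidate* if at most one of its links crosses $C$ and, for every child $D$, its links with an endpoint in $D$ are exactly $T_D$. For each signature, store a candidate of maximum value.

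Return the best entry $T$ at the root. Its value is $w(T)-\Pi(T)$. Since $b$ is constant, the time bound follows.

**Invariant.** Fix a regular set $S$. We show by induction on $\nu$ that the table of each cell $C$ of level $i_0+\nu$ has an entry $T$ with these properties:

1. $T$ and $S$ have the same link crossing $C$, or neither has one.
2. If $A$ is a descendant $j$ levels below $C$, with $0\le j\le k$, then
$$\mu_T^C(A)\le(1+\varepsilon)^\nu\big(\mu_S^C(A)+j\zeta\mu_S^C(C)\big).$$
3. The value of $T$ is at least
$$\sum_{v\in S:\ s_v\in C}w_v-5\sum_{u\ne v\in S:\ s_u,r_v\in C}\tilde\pi(u,v).$$

For $\nu=0$, take the set of links of $S$ with an endpoint in $C$.

For $\nu>0$, let $T'$ be the union of the entries $T_D$ given by induction. A link of $T_D$ is either internal to $D$ or is the link of $S$ crossing $D$. If it also has an endpoint in another child $D'$, it is the link of $S$ crossing $D'$, so it belongs to $T_{D'}$. Moreover, every link crossing $C$ crosses a child. Thus $T'$ is a candidate and has property 1. Let $T$ be the stored entry with the same signature. It also has property 1.

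*Property 2.* Let $A$ lie in the child $D$, with $1\le j\le k$. The differences $\mu_{T'}^C(A)-\mu_{T_D}^D(A)$ and $\mu_S^C(A)-\mu_S^D(A)$ are equal and nonnegative, because only the common link crossing $D$ contributes to them. Hence
$$\mu_{T'}^C(A)\le(1+\varepsilon)^{\nu-1}\big(\mu_S^C(A)+(j-1)\zeta\mu_S^C(C)\big).$$
Summing the case $j=1$ over the children gives $\mu_{T'}^C(C)\le(1+\varepsilon)^{\nu-1}\mu_S^C(C)$. Now (7) gives property 2 for $T$.

*Property 3.* The value of $T$ is at least that of $T'$. So it suffices to prove the following for distinct children $D,D'$, say of level $i$:

> The pairs of $T'$ with $s_u\in D$ and $r_v\in D'$ have total penalty at most five times the total coarse penalty of the corresponding pairs of $S$.

For a set $Z$ of links, let $M_Z(A,A')$ be the sum of $P_u\lambda_v$ over $u\ne v$ in $Z$ with $s_u\in A$ and $r_v\in A'$. Fix cells $A\subseteq D$ and $A'\subseteq D'$ of level $i-k$, and write
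$$x=P_S^D(A)\le\bar x=P_S^D(D),\qquad y=\lambda_S^{D'}(A')\le\bar y=\lambda_S^{D'}(D').$$
Let $x_0=P_u$ if $S$ has a link $u$ crossing $D$ with $s_u\in A$, and $x_0=0$ otherwise. Let $y_0=\lambda_v$ if $S$ has a link $v$ crossing $D'$ with $r_v\in A'$, and $y_0=0$ otherwise. Let $z=0$ if these are the same link, and $z=x_0y_0$ otherwise. Then
$$M_S(A,A')=xy+x_0y+xy_0+z,\qquad M_S(D,D')\ge\bar x\bar y+x_0\bar y+\bar xy_0.$$
For $T'$, the numbers $x_0,y_0,z$ are unchanged. By property 2 for the children, $x$ and $y$ are replaced by at most $2(x+k\zeta\bar x)$ and $2(y+k\zeta\bar y)$. Expanding gives
$$M_{T'}(A,A')\le4M_S(A,A')+12k\zeta\,M_S(D,D').$$

Divide by $\max\{d(A,A'),\delta2^i\}^\alpha$ and sum over the at most $b^{2k}$ pairs $(A,A')$. By (6), the left side is at least the penalty we want to bound. The first term on the right gives four times the coarse penalty of $S$ from $D$ to $D'$. By the choice of $\zeta$, the second gives at most $M_S(D,D')/2^{(i+1)\alpha}$. This is at most the same coarse penalty, since $\tilde d_{uv}\le2^{i+1}$.

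This proves the invariant. Property 3 at the root is the proposition. ∎

## 5. The structure of feasible sets

Nothing in this section depends on the random partitions. Put $K=16c_1$. Call a set *tame* if it satisfies (3) with $\theta=(K+2)^{-\alpha}$. By Lemma 4(b), there is a tame set of weight $\Omega(\mathrm{OPT})$.

The next lemma is a standard separation argument (see [1, 7]).

**Lemma 7.** If $u\ne v$ belong to a tame set, every endpoint of $u$ is at distance more than $K\min\{\rho_u,\rho_v\}$ from every endpoint of $v$.

*Proof.* We have $\pi(u,v)\pi(v,u)\le\theta^2w_uw_v$. By (2), this says $d_{uv}d_{vu}\ge(K+2)^2\rho_u\rho_v$.

Suppose $\rho_u\le\rho_v$ and the claim fails. Then both endpoints of $u$ are within $(K+1)\rho_u$ of one endpoint of $v$, and within $(K+2)\rho_v$ of the other. So $d_{uv}d_{vu}\le(K+1)(K+2)\rho_u\rho_v$, a contradiction. ∎

For the rest of this section assume $\alpha>m$. For $L\ge1$ put
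$$\Gamma=\frac{c_0\,h\,\delta^{-\alpha}L^{m-\alpha}}{1-2^{m-\alpha}}.$$
Since $h\ge4$ and $1/\delta=O(h)$, we can fix $L=h^{O(1)}$ such that
$$4\cdot3^\alpha\Gamma\le\delta^{2\alpha},\qquad2(3/L)^\alpha\le\delta^\alpha. \tag{8}$$
Call an ordered pair $(u,v)$ of distinct links

- *near* if $d_{uv}<\max\{\rho_u,\rho_v\}/L$;
- *far* if $d_{uv}>L\max\{\rho_u,\rho_v\}$ and, in addition, $\delta2^i<d_{uv}\le2^i$ for some level $i$ that is active for both $s_u$ and $r_v$.

**Lemma 8.** Every tame set $S$ has a subset $S'$ with $w(S')\ge w(S)/10$ whose near and far pairs have total penalty at most $2\delta^\alpha w(S)$.

*Proof.* All sums range over $S$. We use the following *reversal symmetry*. Exchanging $s_v\leftrightarrow r_v$ and $P_v\leftrightarrow\lambda_v$ for all $v$ preserves (2) and (3). It turns $\pi(u,v)$ into $\pi(v,u)$, and it reverses near and far pairs.

**Step 1: a packing bound.** For every $u$ and every $z$,
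$$\sum_{v:\ (u,v)\text{ far}}(\rho_v/d_{uv})^\alpha\le\Gamma,\qquad\sum_{v:\ (v,z)\text{ far}}(\rho_v/d_{vz})^\alpha\le\Gamma. \tag{9}$$
By symmetry it suffices to prove the first bound. Fix one of the at most $h$ active levels $i$ of $s_u$, and consider the $v$ for which $i$ witnesses that $(u,v)$ is far. They satisfy $r_v\in B(s_u,2^i)$ and $\rho_v<2^i/L$.

For $j\ge0$, take those with $2^{i-j-1}/L<\rho_v\le2^{i-j}/L$. By Lemma 7 their receivers are at least $2^{i-j}/L$ apart, so there are at most $c_0(2^jL)^m$ of them. Each contributes at most $(\delta2^jL)^{-\alpha}$. Summing over $j$ and $i$ proves (9).

**Step 2: far pairs.** Define
$$\phi_v=\frac1{w_v}\sum_{u:\ (u,v)\text{ far}}\pi(u,v),\qquad\psi_v=\frac1{w_v}\sum_{z:\ (v,z)\text{ far}}\pi(v,z).$$
We show that for most links one of these is tiny. By (2),
$$\sum_vw_v\phi_v\psi_v=\sum_{u,z}P_u\lambda_z\sum_{v:\ (u,v),(v,z)\text{ far}}\frac{\rho_v^\alpha}{d_{uv}^\alpha d_{vz}^\alpha}.$$
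Let $e_{uz}=d_{uz}$ for $u\ne z$, and let $e_{uu}=\rho_u$. Each $v$ in the inner sum satisfies $\max\{d_{uv},d_{vz}\}\ge e_{uz}/3$. For $u\ne z$, this follows from $d_{uz}\le d_{uv}+\ell_v+d_{vz}$ and $\ell_v\le\rho_v\le d_{uv}$. For $u=z$, it follows from $d_{uv}\ge\rho_u$.

Split the inner sum according to which of the two distances is larger. By (9), it is at most $2\Gamma(3/e_{uz})^\alpha$. Using (2), $\Pi(S)\le w(S)$ and (8), we get
$$\sum_vw_v\phi_v\psi_v\le2\cdot3^\alpha\Gamma\,\big(\Pi(S)+w(S)\big)\le\delta^{2\alpha}w(S).$$
By Cauchy–Schwarz,
$$\sum_vw_v\min\{\phi_v,\psi_v\}\le\sum_vw_v\sqrt{\phi_v\psi_v}\le\delta^\alpha w(S).$$

Let $S_1$ be the heavier of $\{v:\phi_v\le\psi_v\}$ and its complement in $S$. The total penalty of the far pairs inside $S_1$ is at most $\sum_{v\in S_1}w_v\phi_v$, and also at most $\sum_{v\in S_1}w_v\psi_v$. One of these equals $\sum_{v\in S_1}w_v\min\{\phi_v,\psi_v\}$. So this penalty is at most $\delta^\alpha w(S)$.

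**Step 3: near pairs.** Fix $v$ and let $E_v=\{u\in S\setminus v:\ d_{uv}<\rho_u/L\}$. If $E_v$ is nonempty, let $f=f(v)$ be a member with the smallest $\rho_f$.

For $u\in E_v\setminus f$, Lemma 7 gives $d(s_u,s_f)\ge2\rho_f$. Since $d_{fv}\le\rho_f$, we get $d_{uv}\ge\rho_f$, and hence $d_{uf}\le d_{uv}+d_{fv}+\ell_f\le3d_{uv}$. Therefore, by (3) for $f$,
$$\sum_{u\in E_v\setminus f}\frac{P_u}{d_{uv}^\alpha}\le3^\alpha\sum_{u\ne f}\frac{P_u}{d_{uf}^\alpha}\le3^\alpha\frac{w_f}{\lambda_f}=3^\alpha\frac{P_f}{\rho_f^\alpha}\le\Big(\frac3L\Big)^\alpha\frac{P_f}{d_{fv}^\alpha}.$$
Multiplying by $\lambda_v$ and using $\pi(f,v)\le w_v$ gives
$$\sum_{u\in E_v\setminus f(v)}\pi(u,v)\le(3/L)^\alpha w_v.$$
By symmetry, the pairs $(v,z)$ with $d_{vz}<\rho_z/L$ also have total penalty at most $(3/L)^\alpha w_v$, once we omit at most one link $z=f'(v)$. Every near pair is of one of these two kinds.

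Form the graph on $S$ with edges $\{v,f(v)\}$ and $\{v,f'(v)\}$. Every subgraph has at most twice as many edges as vertices, so it has a vertex of degree at most 4. The graph is therefore 5-colourable.

Let $S'$ be the heaviest colour class within $S_1$, so $w(S')\ge w(S)/10$. It contains no omitted pair. By (8), its near pairs have total penalty at most $2(3/L)^\alpha w(S)\le\delta^\alpha w(S)$. Together with Step 2, this proves the lemma. ∎

## 6. Proofs of Theorem 1 and Corollary 2

The algorithm samples the partitions, discards the links that are not padded, runs Proposition 6, and applies Lemma 4(a). It suffices to choose $k$ so that the running time is as claimed and
$$\mathbb E\Big[\max_{Z\text{ regular}}\big(w(Z)-5\tilde\Pi(Z)\big)\Big]=\Omega(\mathrm{OPT}). \tag{10}$$

### Fading metrics

Call a level $i$ *critical* for $v$ if $\rho_v/L\le2^i\le L\rho_v/\delta$. Each link has at most $q=1+\log_2(L^2/\delta)=O(\log h)$ critical levels. Set
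$$k=\lceil\log_2(64c_1q)\rceil,\qquad\eta=2^{2-k}\le\frac1{16c_1q}.$$
Then $b^k=(\log h)^{O(1)}$. The extra factor in Proposition 6 is $\exp((\log\log n)^{O(1)})=n^{o(1)}$, so the running time is polynomial.

Fix a tame set $S$ of weight $\Omega(\mathrm{OPT})$, and take $S'$ from Lemma 8. Call $v\in S'$ *good* if:

- (G1) $v$ is padded;
- (G2) no $Q_i$ with $2^i\ge K\rho_v$ separates $s_v$ from $r_v$;
- (G3) for both endpoints $x$ of $v$ and every level $i$ critical for $v$, $Q_i$ does not cut $B(x,\eta2^i)$.

By (4), (G1) fails with probability at most $1/4$. By Lemma 5(b), (G2) fails with probability at most $\sum_{2^i\ge K\rho_v}c_1\rho_v/2^i\le2c_1/K=1/8$. Likewise (G3) fails with probability at most $2qc_1\eta\le1/8$. So the set $G$ of good links satisfies
$$\mathbb E\,w(G)\ge w(S)/20. \tag{11}$$

*The set $G$ is regular.* If $v\in G$ crosses a level-$i$ cell, then some $Q_j$ with $j\ge i$ separates its endpoints. By (G2), $2^i<K\rho_v$. Two good links $u,v$ crossing the same cell would thus have endpoints at distance at most $2^i<K\min\{\rho_u,\rho_v\}$, contrary to Lemma 7.

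*The coarse penalty of $G$ is small.* Let $u\ne v$ be good, and let $i$ be the split level of $(u,v)$.

If $d_{uv}>\eta2^i=4\cdot2^{i-k}$, then $\tilde d_{uv}\ge d_{uv}-2\cdot2^{i-k}\ge d_{uv}/2$. Hence $\tilde\pi(u,v)\le2^\alpha\pi(u,v)$.

Otherwise $Q_i$ cuts both $B(s_u,\eta2^i)$ and $B(r_v,\eta2^i)$. By Lemma 5(c), $i$ is active for both points. By (G3), it is critical for neither link. By (5), $\delta2^i<d_{uv}\le2^i$. Put $\rho=\max\{\rho_u,\rho_v\}$. If $\rho/L\le d_{uv}\le L\rho$, then $\rho/L\le2^i\le L\rho/\delta$, so $i$ would be critical for one of the links. Hence $(u,v)$ is near or far.

Applying (6) and Lemma 8 to the pairs of the second kind, we obtain, for every outcome of the partitions,
$$\tilde\Pi(G)\le2^\alpha\Pi(S)+(2/\delta)^\alpha\cdot2\delta^\alpha w(S)\le3\cdot2^\alpha w(S). \tag{12}$$

Finally, let $Z$ contain each link of $G$ independently with probability $p=1/(600\cdot2^\alpha)$. It is regular. By (11) and (12),
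$$\mathbb E\big[w(Z)-5\tilde\Pi(Z)\big]\ge\Big(\frac p{20}-15\cdot2^\alpha p^2\Big)w(S)=\frac p{40}\,w(S).$$
This proves (10).

### Doubling metrics with any α > 0

Take $k=\lceil\log_2(4/\delta)\rceil$, and let $G$ consist of the links of the tame set $S$ that satisfy (G1) and (G2). As above, $G$ is regular and satisfies (11).

By (5), every pair in $G$ with split level $i$ has $d_{uv}>\delta2^i\ge4\cdot2^{i-k}$. So $\tilde\pi\le2^\alpha\pi$ on $G$, and (12) and (10) follow. Now $b^k=h^{O(1)}$, which gives the stated running time. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Replace each link by co-located copies, as is done for rates in [7]. There is one copy for each listed (threshold, weight) pair and each power $2^{-j}P_v^{\max}\ge P_v^{\min}$, $j=0,1,\dots$.

Take an optimal solution and round its powers up to this grid. A singleton stays feasible. In a larger solution all tolerances are positive and do not decrease, while each interference term at most doubles. So $\Pi\le2w$ for the rounded solution. By Lemma 4(b) with $\theta=1$ and $\kappa=2$, the new instance has optimum at least $\mathrm{OPT}/16$.

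Run Theorem 1 on the new instance. Two copies $u,v$ of a link of length $\ell$ satisfy
$$\frac{P_u}{\ell^\alpha t_v}\cdot\frac{P_v}{\ell^\alpha t_u}\ge1,$$
so (1) cannot hold strictly for both. By Lemma 4(a), the output uses at most one copy of each link. ∎

## 7. Admission control: proof of Theorem 3

Rescale all powers and noise terms so that the secondary powers lie in $[1,2]$. As in [1], add to the noise of each link the interference it receives from the primary links other than itself. Let $t$ denote the resulting tolerances.

Write $g_u(x)=P_u/d(s_u,x)^\alpha$ and $I_S(x)=\sum_{u\in S}g_u(x)$. A set $S$ of secondary links is *valid* exactly when
$$I_{S\setminus v}(r_v)\le t_v\quad(v\in S),\qquad I_S(r_p)\le t_p\quad(p\in\mathcal P).$$
Delete each secondary link $v$ for which $\{v\}$ is not valid.

There are two difficulties. One secondary link may use almost all of a primary's tolerance, and the rounding must protect all primaries at once. We handle the first with the guards defined next, and the second with rule (B) below.

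### Guards

The *guards* of a secondary link $v$ are the following pairs $(x,\tau)$:

- $(r_v,t_v)$;
- $(r_p,\ t_p-g_v(r_p))$ for each $p\in\mathcal P$ with $g_v(r_p)>t_p/2$.

If $S$ is valid and $v\in S$, then $I_{S\setminus v}(x)\le\tau$ for every guard $(x,\tau)$ of $v$. Every guard satisfies $0\le\tau\le g_v(x)$.

Let $\tau_v$ be the least $\tau$ among the guards of $v$. If $\tau_v=0$, then $v$ can only be admitted alone. We delete such links and, at the end, compare with a valid singleton. Put
$$R_v=(2/\tau_v)^{1/\alpha},\qquad a(u,v)=\Big(\frac{R_v}{\max\{R_v,\ d(s_u,s_v)\}}\Big)^\alpha\quad(u\ne v).$$
Each guard point $x$ of $v$ satisfies $d(s_v,x)\le R_v$, because $g_v(x)\ge\tau_v$.

**Lemma 9.** Let $v\in S$.

(a) If $S$ is valid, then $\sum_{u\in S\setminus v}a(u,v)\le2^{\alpha+1}$.

(b) If $\sum_{u\in S\setminus v}a(u,v)\le2^{-\alpha}$, then $I_{S\setminus v}(x)\le\tau$ for every guard $(x,\tau)$ of $v$.

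*Proof.* (a) Take a guard $(x,\tau_v)$. Since $d(s_u,x)\le2\max\{R_v,d(s_u,s_v)\}$, we have
$$a(u,v)\le\big(2R_v/d(s_u,x)\big)^\alpha\le2^{\alpha+1}g_u(x)/\tau_v.$$
Sum over $u$.

(b) Each $u\in S\setminus v$ has $d(s_u,s_v)\ge2R_v$, so $d(s_u,x)\ge d(s_u,s_v)/2$. Hence
$$g_u(x)\le2^{\alpha+1}/d(s_u,s_v)^\alpha=2^\alpha\tau_v\,a(u,v).$$
The sum over $u$ is at most $\tau_v\le\tau$. ∎

### The linear program

Let $\Lambda=1+4^{\alpha+1}$. Maximize $Y=\sum_vy_v$ over $y\in[0,1]^n$ subject to
$$\sum_{v\ne u}a(u,v)\,y_v\le\Lambda\quad\text{for all secondary }u,\qquad\sum_vg_v(r_p)\,y_v\le t_p\quad\text{for all }p\in\mathcal P.$$

We show that the optimum is at least $|S^*|/2$ for every valid set $S^*$, by the nearest-link argument used in [1]. By Lemma 9(a) and averaging, the set
$$W=\Big\{z\in S^*:\sum_{v\in S^*\setminus z}a(z,v)\le2^{\alpha+2}\Big\}$$
has at least $|S^*|/2$ elements. Its indicator vector satisfies the primary constraints.

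Given $u$, choose $z\in W$ with $s_z$ nearest to $s_u$, taking $z=u$ if $u\in W$. For $v\in W\setminus z$ we have $d(s_z,s_v)\le2d(s_u,s_v)$, so $a(u,v)\le2^\alpha a(z,v)$. Thus
$$\sum_{v\in W\setminus u}a(u,v)\le1+2^\alpha\cdot2^{\alpha+2}=\Lambda,$$
as required.

### Rounding

Let $y$ be an optimal solution, and write $y(x,r)=\sum_{u:\,d(s_u,x)\le r}y_u$. Put
$$\gamma=\frac{1}{4\cdot3^{\alpha}},\qquad\xi=\min\Big\{\frac\gamma{5e},\ \frac1{2^{\alpha+2}\Lambda}\Big\}.$$
Form $Z$ by including each $v$ independently with probability $\xi y_v$. Output the set $S$ of those $v\in Z$ that satisfy both of the following rules:

- (A) $\sum_{u\in Z\setminus v}a(u,v)\le2^{-\alpha}$;
- (B) for every $r\ge0$, $\ |\{u\in Z\setminus v:\ d(s_u,s_v)\le r\}|\le\gamma\,y(s_v,r)$.

Rule (B) needs checking only at the radii $r=d(s_u,s_v)$, so the algorithm runs in polynomial time.

**Size.** The expected number of links of $Z$ that violate (A) is at most
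$$2^\alpha\xi^2\sum_uy_u\sum_{v\ne u}a(u,v)y_v\le2^\alpha\xi^2\Lambda Y\le\xi Y/4.$$

For (B), fix $v$ and condition on $v\in Z$. The sets $\{u\ne v:d(s_u,s_v)\le r\}$ form a finite chain. For each integer $j\ge1$, let $F_j$ be the largest of them whose total $y$-value is less than $j/\gamma$, or $\emptyset$ if there is none. If (B) fails at a radius where the count is $j$, then $|Z\cap F_j|\ge j$. By a union bound over $j$-element subsets,
$$\Pr\big[|Z\cap F_j|\ge j\big]\le\frac{(\xi j/\gamma)^j}{j!}\le(e\xi/\gamma)^j\le5^{-j}.$$
So (B) fails with conditional probability at most $\sum_{j\ge1}5^{-j}=1/4$. Altogether,
$$\mathbb E|S|\ge\xi Y/2\ge\xi|S^*|/4.$$

**Validity.** By (A) and Lemma 9(b), every guard of every link of $S$ is respected. In particular, all links of $S$ meet their thresholds.

Suppose $S\neq\emptyset$ and fix $p\in\mathcal P$. Put $x=r_p$, and let $v\in S$ have its sender nearest to $x$. We claim that for every $r$,
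$$|\{u\in S\setminus v:\ d(s_u,x)\le r\}|\le\gamma\,y(x,3r). \tag{13}$$
If the left side is nonzero, then $d(s_v,x)\le r$. All the counted senders are then within $2r$ of $s_v$. By (B), their number is at most $\gamma\,y(s_v,2r)\le\gamma\,y(x,3r)$. This proves (13).

Integrating (13) against $\alpha r^{-\alpha-1}\,dr$ over $(0,\infty)$ gives
$$\sum_{u\in S\setminus v}d(s_u,x)^{-\alpha}\le\gamma3^\alpha\sum_uy_u\,d(s_u,x)^{-\alpha}.$$
Since the powers lie in $[1,2]$,
$$I_{S\setminus v}(x)\le2\gamma3^\alpha\sum_uy_ug_u(x)\le t_p/2.$$
If $g_v(x)\le t_p/2$, it follows that $I_S(x)\le t_p$. Otherwise $(x,t_p-g_v(x))$ is a guard of $v$, and again $I_S(x)\le t_p$. So every primary link meets its threshold, for every outcome of the sampling. ∎

For arbitrary secondary powers, we can run the algorithm on each factor-2 power class and keep the best result. This gives the ratio $O(1+\log(P_{\max}/P_{\min}))$. For monotone sublinear powers it is $O(1+\log\Delta)$, compared with $O(|\mathcal P|\log\Delta)$ in [1].

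## 8. Limitations

Theorem 1 requires a doubling metric, and its constant and the degree of its running time are large. It does not improve the weighted bounds for general metrics. Theorem 3 holds in every metric but is unweighted. Neither theorem gives a constant-factor approximation for partitioning all links into the fewest feasible sets.
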